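\documentclass[10pt]{iopart}
\usepackage{iopams}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}
\newenvironment{proof}[1][Proof:]{\begin{trivlist}
\item[\hskip \labelsep {\bfseries #1}]}{\hfill$\square$\end{trivlist}}
\newcommand{\perm}{{\rm Perm}}
\newcommand{\Ex}{\mathbb{E}}
\renewcommand{\Pr}{\mathbb{P}}
\newcommand{\cG}{{\cal G}}

\begin{document}

\title{Belief propagation and the low-temperature expansion for the random assignment problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the assignment problem on $K_{n,n}$ with independent exponential costs $c_{ij}$ of mean $n$. Its partition function at temperature $T$ is the permanent of the matrix $(\e^{-c_{ij}/T})$, and its optimal cost per row is known to tend to $\zeta(2)$. We determine how this ground state is approached as $T\to0$. Our main result is that the limiting free energy per row equals $\zeta(2)-\zeta(3)T^3/9+\zeta(5)T^5/75+o(T^5)$. The proof rewrites the Belief Propagation (BP) equation as a zero-temperature equation relating two noisy copies of the message. The two copies have the same even cumulants, which removes all corrections below third order. As consequences, the entropy per row vanishes as $\zeta(3)T^2/3$, and the number of assignments within $\varepsilon n$ of the optimal cost is $\exp(n[(3\zeta(3)/4)^{1/3}\varepsilon^{2/3}+O(\varepsilon)])$.
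\end{abstract}

\section{Introduction}

The random assignment problem is a basic meeting point of combinatorial optimization and the physics of disordered systems. One is given independent exponential costs $c_{ij}$ of mean $n$, and a permutation $\sigma$ has cost $c(\sigma)=\sum_i c_{i\sigma(i)}$. The cheapest permutation can be found in polynomial time. Counting the cheap ones leads instead to a permanent,
\begin{equation}
Z_n=\sum_\sigma \e^{-c(\sigma)/T}=\perm\,(\e^{-c_{ij}/T}),\qquad f_n(T)=-\frac{T}{n}\ln Z_n. \label{Z}
\end{equation}
M\'ezard and Parisi \cite{MP85,MP86} derived an integral equation for this model by the replica and cavity methods. From its $T=0$ form they predicted that $\min_\sigma c(\sigma)/n\to\zeta(2)$. Aldous \cite{A92,A01} proved the prediction, and an exact formula for finite $n$ followed in \cite{LW,NPS}. At the opposite end of the temperature axis, Talagrand \cite{T03} justified the replica-symmetric solution for large $T$.

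These works leave open the behavior just above the ground state. At what rate does the entropy vanish, and how many near-optimal assignments are there? Aldous and Percus \cite{AP} studied a related question, the least cost of changing a given fraction of the optimal edges, and found a cubic law by the cavity method. Their quantity describes a single excited state and does not count such states. Worst-case estimates are also too coarse. The Bethe approximation of a permanent is accurate within a factor $2^{n/2}$ \cite{Gur,AR}, which leaves an uncertainty of order $T$ in $f_n$. The effect we are after is of order $T^3$.

{\bf Our results.}
We answer both questions, with exact constants. To our knowledge the exponents and the constants have not been established before.
(i) In section \ref{sec:fixed} we express the BP equation through two noisy copies of the message, and construct a solution whose tails are bounded uniformly in $T$.
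(ii) Section \ref{sec:perm} shows that the Bethe free energy of this solution is the limit of $f_n(T)$. This is the formula of M\'ezard and Parisi. Its proof combines known techniques, credited where they are used, and is included to make the paper self-contained.
(iii) The main result, theorem \ref{main} in section \ref{sec:low}, gives the expansion of the free energy through order $T^5$.
(iv) Section \ref{sec:count} deduces the asymptotics of the energy, the entropy and the number of near-optimal assignments. Remaining questions are collected in section \ref{sec:path}.

Throughout, $0<T\le1$ and $x_+=\max(x,0)$. The letters $C$ and $\kappa$ denote positive absolute constants, which may change from line to line. We write whp for `with probability tending to one as $n\to\infty$, all other parameters being fixed'.

\section{Background: Monomers, Belief Propagation and Bethe Free Energy}\label{sec:back}

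Following \cite{W12}, we first allow a vertex to stay unmatched at a price $\theta$. Put $z=\e^{-\theta/T}$ and $K=4\theta$, and let $\cG_n$ be the subgraph of $K_{n,n}$ formed by the edges of cost at most $K$. For a graph $\cG$ with edge weights $w_e=\e^{-c_e/T}$ define
\begin{equation*}
Z^\theta(\cG)=\sum_{M}z^{|V(\cG)|-2|M|}\prod_{e\in M}w_e ,
\end{equation*}
where the sum is over all matchings. The ratios $R_v(\cG)=Z^\theta(\cG-v)/Z^\theta(\cG)$ lie in $(0,1/z]$ and satisfy the recursion \cite{HL}
\begin{equation}
R_v(\cG)=\Big(z+\sum_{u\sim v}w_{uv}R_u(\cG-v)\Big)^{-1}. \label{rec}
\end{equation}
The local limit of $\cG_n$ is the random tree in which the costs $\xi_i$ from each vertex to its children form a Poisson process of rate one on $[0,K]$. On this tree (\ref{rec}) becomes the BP equation
\begin{equation}
R\stackrel{d}{=}\Big(z+\sum_i\e^{-\xi_i/T}R_i\Big)^{-1}, \label{BP}
\end{equation}
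where the $R_i$ are independent copies of $R$. The next statement is a weighted version of results in \cite{ZM,BLS,S13}.

\begin{lemma}\label{diluted}
Equation (\ref{BP}) has a solution $R\in(0,1/z]$ such that $-(T/n)\ln Z^\theta(\cG_n)$ converges in probability to the Bethe free energy
\begin{equation}
f^\theta=2\Ex Y+T\int_0^K\Ex\ln\big(1+\e^{(Y+Y'-\xi)/T}\big)\,\rmd\xi . \label{Bethe}
\end{equation}
Here $Y=T\ln R$, and $Y'$ is an independent copy of $Y$.
\end{lemma}
\begin{proof}
Run (\ref{rec}) on the random tree with boundary value $0$ at depth $k$, and call the root value $R^{(k)}$. The recursion is decreasing in each argument. Hence $R^{(2k)}\uparrow R^-$ and $R^{(2k+1)}\downarrow R^+$, and arbitrary boundary values in $[0,1/z]$ at depth $k$ give a root value between $R^{(k)}$ and $R^{(k+1)}$. The limits satisfy $1/R^\pm=z+\sum_i\e^{-\xi_i/T}R_i^\mp$. Multiplying by $R^\pm$ and applying the Mecke formula for Poisson processes, we get
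\begin{equation*}
1-z\Ex R^{\pm}=\int_0^K\Ex\,\frac{\e^{-\xi/T}R^+\tilde R^-}{1+\e^{-\xi/T}R^+\tilde R^-}\,\rmd\xi ,
\end{equation*}
where $\tilde R^-$ is a copy of $R^-$ independent of $R^+$. The right side is the same for both signs. Since $R^-\le R^+$, the two limits agree almost surely, and their common value $R$ solves (\ref{BP}). It also follows that the ratios at finitely many vertices converge in law to independent copies of $R$, whenever their neighborhoods converge to independent copies of the tree.

Adding an edge $uv$ to $\cG$ multiplies $Z^\theta$ by
\begin{equation}
1+w_{uv}R_u(\cG)R_v(\cG-u)\in[1,1+z^{-2}]. \label{add}
\end{equation}
By the Efron--Stein inequality, $\ln Z^\theta(\cG_n)$ therefore has variance $O(n)$ for fixed $\theta$ and $T$. It remains to compute the mean, which we do by the scheme of \cite{ASS}.

Let each row--column pair carry parallel edges whose costs form a Poisson process of rate $1/n$ on $[0,K]$. Keeping only the cheapest edge of each pair gives $\cG_n$. The expected number of discarded edges is bounded, so by (\ref{add}) it suffices to study the mean $a_n$ of $\ln Z^\theta$ in the Poisson model. Let $\cG^\circ$ be the same model on $n+n$ vertices, but with rate $1/(n+1)$.

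Adding one row and one column to $\cG^\circ$ gives the model of size $n+1$. This changes the mean of $\ln Z^\theta$ by $-2\Ex\ln R+o(1)$; uniform integrability follows from $z\le1/R_v\le z+\deg(v)/z$. Adding instead a Poisson number of uniformly placed edges, of mean $Kn/(n+1)$ and with uniform costs in $[0,K]$, gives the model of size $n$. By (\ref{add}) this changes the mean by $\int_0^K\Ex\ln(1+\e^{-\xi/T}RR')\,\rmd\xi+o(1)$. Thus $a_{n+1}-a_n\to-f^\theta/T$, and $a_n/n$ has the same limit.
\end{proof}

\section{BP Fixed Point at Vanishing Monomer Weight}\label{sec:fixed}

Let $E$ be a unit exponential variable independent of $Y$, and put $g=\ln E+\gamma$, where $\gamma$ is Euler's constant. Then $\Ex\,\e^{\rmi tg}=\e^{\rmi\gamma t}\Gamma(1+\rmi t)$. In particular $g$ is centered, and its third and fifth cumulants are
\begin{equation}
k_3=-2\zeta(3),\qquad k_5=-24\zeta(5). \label{cum}
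\end{equation}
We introduce two noisy copies of the message, together with their tails:
\begin{equation*}
\fl U=Y+Tg,\qquad V=Y-Tg,\qquad F(x)=\Pr(U>x),\qquad H(x)=\Pr(V>x).
\end{equation*}
Up to a change of variable, $G=-\ln F$ is the order parameter of \cite{MP85}.

With $s=\e^{x/T-\gamma}$ we have $F(x)=\Ex\,\e^{-s/R}$. We also have $\Ex[1-\exp(-s\e^{-\xi/T}R)]=\Pr(\xi<x+V)$. The Laplace functional of the Poisson process therefore turns (\ref{BP}) into
\begin{equation}
G(x)=\e^{(x-\theta)/T-\gamma}+\Ex\min\{(x+V)_+,K\}. \label{Gtheta}
\end{equation}
The difference of two independent copies of $g$ is logistic, so $T\ln(1+\e^{y/T})=\Ex(y+Tg-Tg')_+$. With $V'$ a copy of $V$ independent of $U$, formula (\ref{Bethe}) becomes
\begin{equation}
f^\theta=2\Ex U+\int_0^K\Ex(U+V'-\xi)_+\,\rmd\xi . \label{ftheta}
\end{equation}

\begin{lemma}\label{tails}
For all $T\le1$ and all $\theta$ above an absolute constant,
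\begin{equation}
\Pr(|Y|>x)\le C\e^{-\kappa x},\qquad x\ge0. \label{tail}
\end{equation}
\end{lemma}
\begin{proof}
Both $\Pr(g\ge0)$ and $\Pr(g\le0)$ exceed $2/5$. Hence
\begin{equation}
\Pr(Y\ge x)\le\frac52\,\e^{-G(x)},\qquad \Pr(Y\le x)\le\frac52\big(1-\e^{-G(x)}\big). \label{YG}
\end{equation}
Let $m$ be a median of $Y$. Then $\Pr(V\ge m)\ge1/5$, and $m\le\theta$ because $Y\le\theta$. For $x\le\theta$ we have $x+m<K$, so (\ref{Gtheta}) gives $G(x)\ge(x+m)_+/5$. Consequently, for every real $x$,
\begin{equation}
\Pr(Y\ge x)\le\frac52\,\e^{-(x+m)_+/5}. \label{upper}
\end{equation}
Taking $x=m$ shows that $m\le5$.

Next we bound $m$ from below. Suppose that $m=-\mu<0$. By (\ref{YG}), $G(m)\ge\ln(5/4)>1/5$. The first term of (\ref{Gtheta}) is at most $1/10$ at $x=m$, so $\Ex(V-\mu)_+\ge1/10$. On the other hand, (\ref{upper}) gives $\Ex(V-\mu)_+^2\le C$. By the Cauchy--Schwarz inequality, $\Pr(V>\mu)\ge p_0$ for an absolute constant $p_0>0$. Then $G(0)\ge p_0\min(\mu,K)$, and
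\begin{equation*}
p_0\le\Pr(Y\ge0)+\Pr(g<-\mu)\le\frac52\,\e^{-p_0\min(\mu,K)}+\e^{-\mu}.
\end{equation*}
Thus $\min(\mu,K)\le C$, which forces $\mu\le C$ once $\theta$ is large.

Now (\ref{upper}) is the required upper tail. For the lower tail, (\ref{YG}) and (\ref{Gtheta}) give $\Pr(Y\le-x)\le\frac52[\e^{-x}+\Ex(V-x)_+]\le C\e^{-\kappa x}$ for $x\ge0$.
\end{proof}

Fix $T$. By lemma \ref{tails}, $Y$ converges in law along some sequence $\theta\to\infty$, and all polynomial moments are uniformly integrable. The limit satisfies (\ref{tail}). Passing to the limit in (\ref{Gtheta}) and (\ref{ftheta}), and keeping the same notation for the limiting objects, we obtain
\begin{equation}
F(x)=\e^{-G(x)},\qquad G(x)=\Ex(x+V)_+=\int_{-x}^\infty H(y)\,\rmd y. \label{fixed}
\end{equation}
Along the same sequence $f^\theta$ converges to
\begin{equation}
f(T)=2\Ex U+\frac12\Ex(U+V')_+^2=2\Ex U+\int G(x)F(x)\,\rmd x. \label{f}
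\end{equation}
We will not need uniqueness of the solution of (\ref{fixed}).

\begin{example}{\rm
At $T=0$ the two copies coincide, and (\ref{fixed}) is the equation solved in \cite{MP85,A01}. Its solution is the logistic law,
\begin{equation*}
F_0(x)=H_0(x)=\frac1{1+\e^x},\qquad G_0(x)=\ln(1+\e^x).
\end{equation*}
The mean is zero, and (\ref{f}) reduces to $\int G_0F_0=-\int_0^1\ln t\,\rmd t/(1-t)=\zeta(2)$.
}\end{example}

\section{From the Bethe Free Energy to the Permanent}\label{sec:perm}

To return to perfect matchings we complete partial ones along short augmenting paths in a sparse expander, as in \cite{FS,W12}.

\begin{lemma}\label{augment}
Let $Q$ consist of the $20$ cheapest edges at each vertex of $K_{n,n}$. Fix $\rho\in(0,1)$ and put $\eta=\rho\,(2\log_2(\e/\rho)+3)$. Whp, every matching $M$ with at most $\rho n$ unmatched rows can be changed into a perfect matching $M^*$ such that
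\begin{equation*}
\fl M^*\setminus M\subseteq Q,\qquad |M\setminus M^*|\le|M^*\setminus M|\le\eta n,\qquad c(M^*\setminus M)\le C\sqrt\eta\,n .
\end{equation*}
\end{lemma}
\begin{proof}
For $s\le n/3$, the probability that some $s$ rows have at most $2s$ neighbors in $Q$ is at most
\begin{equation*}
{n\choose s}{n\choose 2s}(2s/n)^{20s}\le\big[2\e^3(2s/n)^{17}\big]^s .
\end{equation*}
The sum over $s$ tends to zero. So whp every set of $s\le n/3$ rows, or of $s\le n/3$ columns, has more than $2s$ neighbors.

Take a matching with $j$ unmatched rows. Direct the edges of $Q$ from rows to columns and the matching edges from columns to rows. Search forward from the unmatched rows and backward from the unmatched columns. Until an augmenting path is found, each further edge of $Q$ doubles the number of vertices reached, up to the size $2\lfloor n/3\rfloor>n/2$. The two searches thus meet, giving an augmenting path with at most $2\log_2(n/j)+3$ edges of $Q$. Summing over $j\le\rho n$ gives at most $\eta n$ new edges.

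Finally, the cheapest $20$ costs at a vertex have bounded moments. They are independent over the rows, and also over the columns. Hence $\sum_{e\in Q}c_e^2\le Cn$ whp, and the cost bound follows from the Cauchy--Schwarz inequality.
\end{proof}

\begin{proposition}\label{limit}
For every $T\in(0,1]$, $f_n(T)\to f(T)$ in probability.
\end{proposition}
\begin{proof}
It suffices to show that whp $|f_n-f^\theta|\le o_\theta(1)$, where $o_\theta(1)$ denotes a deterministic quantity that tends to zero as $\theta\to\infty$.

Splitting a perfect matching into its edges inside and outside $\cG_n$ gives
\begin{equation*}
Z_n\le Z^\theta(\cG_n)\prod_{e:\,c_e>K}(1+w_e/z^2).
\end{equation*}
The sum of $w_e/z^2$ over these edges has mean at most $nT\e^{-2\theta/T}$ and variance $O(n)$. By lemma \ref{diluted}, $f_n\ge f^\theta-o_\theta(1)$ whp.

For the reverse bound write $c_e=\min\{c'_e/(1-\alpha),\,c''_e/\alpha\}$, where $c'$ and $c''$ are independent copies of the cost array and $\alpha\le1/2$ is chosen below. Build $Z^\theta$ from $c'$. It equals $\sum_M\e^{-{\cal E}(M)/T}$, where ${\cal E}(M)=c'(M)+2\theta(n-|M|)$.

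By (\ref{ftheta}) and lemma \ref{tails}, $f^\theta\le C$. So whp $Z^\theta\ge\e^{-C_0n/T}$ for an absolute constant $C_0$. By Chebyshev's inequality, $W=\sum_e\e^{-c'_e/2T}\le3n$ whp. Letting each row choose its edge freely gives $\sum_M\e^{-{\cal E}(M)/2T}\le\e^{W}$. It follows that the matchings with ${\cal E}(M)\le C_1n$, where $C_1=2C_0+8$, carry at least half of $Z^\theta$. Each of them has $c'(M)\le C_1n$ and at most $\rho n$ unmatched rows, where $\rho=C_1/2\theta$.

Apply lemma \ref{augment} with the costs $c''$ to each such $M$, and put $A=M^*\setminus M$, $B=M\setminus M^*$ and $\alpha=\eta^{1/4}$. For large $\theta$ we have $\alpha\le1/2$, and
\begin{equation*}
\fl c(M^*)\le\frac{c'(M\setminus B)}{1-\alpha}+\frac{c''(A)}{\alpha}\le c'(M)-c'(B)+C\eta^{1/4}n .
\end{equation*}
The triple $(M^*,A,B)$ determines $M$. For given $M^*$ there are at most $(\e/\eta)^{\eta n}$ choices of $A$. The sets $B$ contribute
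\begin{equation*}
\sum_{|B|\le\eta n}\e^{-c'(B)/T}\le\eta^{-\eta n}\prod_e\big(1+\eta\,\e^{-c'_e/T}\big)\le(\e^3/\eta)^{\eta n}.
\end{equation*}
Altogether $Z^\theta/2\le Z_n\,(\e^4/\eta^2)^{\eta n}\exp(C\eta^{1/4}n/T)$ whp. Since $\eta\to0$ as $\theta\to\infty$, we obtain $f_n\le f^\theta+o_\theta(1)$ whp.
\end{proof}

\section{Low-Temperature Expansion}\label{sec:low}

Temperature enters (\ref{fixed}) only through the difference $\Delta=H-F$ between the tails of the two copies. In subsection \ref{sub:stab} we show that $\Delta$ is of order $T^3$, up to a logarithm, and that it controls the distance from $F$ to the logistic law. In subsection \ref{sub:coef} we extract the part of the free energy that is linear in $\Delta$. By (\ref{tail}), the variables $U$ and $V$ have exponential tails uniformly in $T$. This justifies all the integrations below.

\subsection{Stability of the logistic solution}\label{sub:stab}

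Put $\delta=\int(1+|x|)\,|\Delta(x)|\,\rmd x$.

\begin{lemma}\label{skew}
As $T\to0$, $\delta=O(T^3\ln^{3/2}(1/T))$.
\end{lemma}
\begin{proof}
Let $p=-F'$ and $q=-H'$ be the densities of $U$ and $V$. They are convolutions with Schwartz functions, so all their derivatives are in $L^2$. Their characteristic functions are related by
\begin{equation*}
\hat q(k)=\chi(Tk)\,\hat p(k),\qquad \chi(t)=\e^{-2\rmi\gamma t}\,\frac{\Gamma(1-\rmi t)}{\Gamma(1+\rmi t)} .
\end{equation*}
The multiplier $\chi$ has modulus one. Since $g$ is centered, its phase is $O(t^3)$ near zero. Thus $|\chi(t)-1|\le C|t|^3$ for all real $t$, and $\|q^{(j)}\|_2=\|p^{(j)}\|_2$ for every $j$.

This equality of norms gives smoothness uniformly in $T$. Differentiating (\ref{fixed}) three times yields
\begin{eqnarray*}
p(x)=F(x)H(-x),\\
p'(x)=-p(x)H(-x)+F(x)q(-x),\\
p''(x)=-p'(x)H(-x)-2p(x)q(-x)-F(x)q'(-x).
\end{eqnarray*}
The first line shows that $0\le p\le1$, so $\|p\|_2\le1$. The second then gives $\|p'\|_2\le2$, and the third gives $\|p''\|_2\le6$.

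Since $\Delta'=p-q$, we have $|\hat\Delta(k)|\le CT^3k^2|\hat p(k)|$, and therefore $\|\Delta\|_2\le CT^3$. Also $|\Delta(x)|\le C\e^{-\kappa|x|}$. Splitting the integral defining $\delta$ at $|x|=L\ge1$ gives $\delta\le CL^{3/2}T^3+CL\e^{-\kappa L}$. Take $L$ to be a large multiple of $\ln(1/T)$.
\end{proof}

\begin{lemma}\label{stable}
Let $d=F-F_0$ and $u=G-G_0$. For small $T$, $\|d\|_1+\|u\|_\infty\le C\delta$.
\end{lemma}
\begin{proof}
At zero temperature the function $D(x)=F(x)+F(-x)-1$ vanishes identically \cite{A01}. In general it is even and tends to zero at infinity, and $F'(x)=-F(x)H(-x)$ gives
\begin{equation*}
D'(x)=F(-x)\Delta(x)-F(x)\Delta(-x).
\end{equation*}
Hence $|D(x)|\le\int_{|y|\ge|x|}|\Delta(y)|\,\rmd y$. In particular $|D(0)|\le\delta$ and $\|D\|_1\le2\delta$.

Next, $G'(x)=H(-x)=1-F(x)+D(x)+\Delta(-x)$, while $G_0'=1-F_0$. Therefore
\begin{equation*}
u'(x)=-d(x)+D(x)+\Delta(-x),\qquad u(0)=-\ln(1+D(0)).
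\end{equation*}
We have $|d|=|\e^{-G}-\e^{-G_0}|\le(F+F_0)|u|$ and $\int_0^\infty(F+F_0)\le C$. Gronwall's inequality gives $|u|\le C\delta$ on $[0,\infty)$, and so $\int_0^\infty|d|\le C\delta$. The identity $d(-x)=D(x)-d(x)$ extends the last bound to the whole line. Finally, by (\ref{fixed}),
\begin{equation}
u(x)=\int_{-x}^\infty(d+\Delta)(y)\,\rmd y , \label{u}
\end{equation}
so $\|u\|_\infty\le\|d\|_1+\delta$.
\end{proof}

\subsection{Expansion of the free energy}\label{sub:coef}

\begin{theorem}\label{main}
The limit in probability $f(T)$ of $-(T/n)\ln\perm\,(\e^{-c_{ij}/T})$ satisfies, as $T\to0$,
\begin{equation}
f(T)=\zeta(2)-\frac{\zeta(3)}{9}\,T^3+\frac{\zeta(5)}{75}\,T^5+O\big(T^6\ln^3(1/T)\big). \label{expansion}
\end{equation}
\end{theorem}
\begin{proof}
By proposition \ref{limit} the limit is given by (\ref{f}). The logistic law is centered, so $\Ex U=\int d$. Substituting $G=G_0+u$ and $F=F_0+d$ gives
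\begin{equation*}
f=\zeta(2)+2\int d+\int G_0d+\int uF_0+\int ud .
\end{equation*}
By (\ref{u}) and Fubini's theorem, $\int uF_0=\int(d+\Delta)G_0$. Eliminating $\int G_0d$, we find
\begin{equation*}
f=\zeta(2)-\int\Delta\,G_0+2\int(d+uF_0)+\int ud .
\end{equation*}
Since $d=F_0(\e^{-u}-1)$, we have $|d+uF_0|\le2|ud|$ when $|u|\le1/2$. Lemma \ref{stable} therefore gives
\begin{equation}
f=\zeta(2)-\int\Delta\,G_0+O(\delta^2). \label{linear}
\end{equation}

Let $\Lambda(x)=\int_{-\infty}^xG_0$ and $\ell=G_0''=-F_0'$. Then $\ell$ is the logistic density, $\Lambda'''=\ell$, and all derivatives of $\ell$ are bounded. Write $m_j=\Ex g^j$. In the Taylor expansion about $Y$ the even terms cancel, and the linear term vanishes because $m_1=0$:
\begin{eqnarray*}
\int\Delta\,G_0&=\Ex\Lambda(Y-Tg)-\Ex\Lambda(Y+Tg)\\
&=-\frac{m_3}{3}T^3\,\Ex\ell(Y)-\frac{m_5}{60}T^5\,\Ex\ell''(Y)+O(T^7).
\end{eqnarray*}
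In the same way,
\begin{equation*}
\fl \Ex\ell(Y)=\Ex\ell(U)-\frac{m_2}{2}T^2\,\Ex\ell''(U)+O(T^3),\qquad \Ex\ell''(Y)=\Ex\ell''(U)+O(T^2).
\end{equation*}
Using $k_3=m_3$ and $k_5=m_5-10m_2m_3$, we obtain
\begin{equation}
\int\Delta\,G_0=-\frac{k_3}{3}T^3\,\Ex\ell(U)-\frac{k_5}{60}T^5\,\Ex\ell''(U)+O(T^6). \label{taylor}
\end{equation}
For $\phi=\ell$ or $\phi=\ell''$, integration by parts gives $\Ex\phi(U)=\int\phi\,\ell+\int\phi'd=\int\phi\,\ell+O(\delta)$. The substitution $t=F_0(x)$ evaluates the two integrals:
\begin{equation*}
\fl \int\ell^2=\int_0^1t(1-t)\,\rmd t=\frac16,\qquad
\int\ell''\ell=-\int_0^1t(1-t)(1-2t)^2\,\rmd t=-\frac1{30}.
\end{equation*}
With (\ref{cum}), the right side of (\ref{taylor}) becomes $\zeta(3)T^3/9-\zeta(5)T^5/75+O(T^6+T^3\delta)$. Substituting this in (\ref{linear}) and applying lemma \ref{skew} proves (\ref{expansion}).
\end{proof}

\begin{remark}{\rm
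The edge term of (\ref{Bethe}) is a Fermi integral. A Sommerfeld expansion of that term alone would suggest a correction of order $T^2$, and hence an entropy linear in $T$. Formula (\ref{linear}) shows that this correction cancels in the full free energy. The variance of the thermal noise is shared by $U$ and $V$, and the first quantity that distinguishes them is its third cumulant.
}\end{remark}

\section{Entropy and the Number of Near-Optimal Assignments}\label{sec:count}

Let $\langle\cdot\rangle$ denote the average under the Gibbs measure $\e^{-c(\sigma)/T}/Z_n$, and let $S_n$ be the Shannon entropy of this measure. Define
\begin{equation*}
N_n(\varepsilon)=\#\{\sigma:\ c(\sigma)\le(\zeta(2)+\varepsilon)n\}.
\end{equation*}
Since $\min_\sigma c(\sigma)/n\to\zeta(2)$ \cite{A01}, the bound on $N_n$ below also holds for the number of assignments within $\varepsilon n$ of the optimum.

\begin{corollary}\label{count}
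For every sufficiently small fixed $T>0$, whp
\begin{equation*}
\fl \left|\frac{\langle c\rangle}{n}-\zeta(2)-\frac{2\zeta(3)}{9}T^3\right|\le CT^4,\qquad
\left|\frac{S_n}{n}-\frac{\zeta(3)}{3}T^2\right|\le CT^3 .
\end{equation*}
For every sufficiently small fixed $\varepsilon>0$, whp
\begin{equation*}
\left|\frac1n\ln N_n(\varepsilon)-\Big(\frac{3\zeta(3)}{4}\Big)^{1/3}\varepsilon^{2/3}\right|\le C\varepsilon .
\end{equation*}
\end{corollary}
\begin{proof}
Put $X(\sigma)=c(\sigma)/n-\zeta(2)$, $b=1/T$ and $a=\zeta(3)/9$. By theorem \ref{main}, the convex function
\begin{equation*}
\psi_n(b)=\frac1n\ln\sum_\sigma\e^{-nbX(\sigma)}
\end{equation*}
converges in probability to $\psi(b)=ab^{-2}+O(b^{-4})$. Hence there is an absolute constant $C_2$ such that, for small $T$, the numbers $x_\pm=2aT^3\pm C_2T^4$ satisfy
\begin{equation}
x_-<\psi(b)-\psi(b+1)\le\psi(b-1)-\psi(b)<x_+ . \label{window}
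\end{equation}
By convexity, $\langle X\rangle=-\psi_n'(b)$ lies in $[x_-,x_+]$ whp. Together with $S_n/n=\psi_n(b)+b\langle X\rangle$, this proves the first two claims.

By Markov's inequality, the Gibbs probability of $X>x_+$ is at most $\exp(n[\psi_n(b-1)-\psi_n(b)-x_+])$. That of $X<x_-$ is at most $\exp(n[\psi_n(b+1)-\psi_n(b)+x_-])$. By (\ref{window}), whp at least half of the Gibbs mass lies on $x_-\le X\le x_+$. A single permutation has Gibbs probability $\exp(-n[bX+\psi_n(b)])$, so whp
\begin{equation*}
\frac12\exp\big(n[bx_-+\psi_n(b)]\big)\le N_n(x_+)\le\exp\big(n[bx_++\psi_n(b)]\big).
\end{equation*}
Both square brackets converge to $3aT^2+O(T^3)$. Choose $T$ so that $x_+=\varepsilon$. Then $T=(\varepsilon/2a)^{1/3}(1+O(\varepsilon^{1/3}))$, and $3aT^2+O(T^3)=(27a/4)^{1/3}\varepsilon^{2/3}+O(\varepsilon)$.
\end{proof}

\section{Path Forward}\label{sec:path}

Several questions remain beyond the reach of the present argument.
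(1) Iterating lemma \ref{stable} should produce further terms of (\ref{expansion}). We have not proved an expansion to all orders, and we expect the logarithm in the error term to be removable.
(2) Our limits take $n\to\infty$ before $T\to0$. The crossover to the ground state, where $T$ tends to zero with $n$, calls for a finite-size analysis.
(3) For cost densities that vanish or diverge at the origin, the differential identity for $D$ is lost, and a different stability estimate is needed.
(4) The two-copy representation relies on each vertex selecting exactly one edge. An analogue for two-factors would be a first step towards the low-temperature entropy of the mean-field travelling salesman problem.

\section*{References}
\begin{thebibliography}{99}
\bibitem{MP85} M\'ezard M and Parisi G 1985 Replicas and optimization {\it J. Physique Lett.} {\bf 46} L771
\bibitem{MP86} M\'ezard M and Parisi G 1986 Mean-field equations for the matching and the travelling salesman problems {\it Europhys. Lett.} {\bf 2} 913
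\bibitem{A92} Aldous D 1992 Asymptotics in the random assignment problem {\it Probab. Theory Relat. Fields} {\bf 93} 507
\bibitem{A01} Aldous D 2001 The $\zeta(2)$ limit in the random assignment problem {\it Random Struct. Algorithms} {\bf 18} 381
\bibitem{LW} Linusson S and W\"astlund J 2004 A proof of Parisi's conjecture on the random assignment problem {\it Probab. Theory Relat. Fields} {\bf 128} 419
\bibitem{NPS} Nair C, Prabhakar B and Sharma M 2005 Proofs of the Parisi and Coppersmith--Sorkin random assignment conjectures {\it Random Struct. Algorithms} {\bf 27} 413
\bibitem{T03} Talagrand M 2003 An assignment problem at high temperature {\it Ann. Probab.} {\bf 31} 818
\bibitem{AP} Aldous D and Percus A G 2003 Scaling and universality in continuous length combinatorial optimization {\it Proc. Natl Acad. Sci. USA} {\bf 100} 11211
\bibitem{Gur} Gurvits L 2011 Unharnessing the power of Schrijver's permanental inequality, arXiv:1106.2844
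\bibitem{AR} Anari N and Rezaei A 2019 A tight analysis of Bethe approximation for permanent {\it Proc. 60th IEEE Symp. on Foundations of Computer Science}
\bibitem{W12} W\"astlund J 2012 Replica symmetry of the minimum matching {\it Ann. Math.} {\bf 175} 1061
\bibitem{HL} Heilmann O J and Lieb E H 1972 Theory of monomer-dimer systems {\it Commun. Math. Phys.} {\bf 25} 190
\bibitem{ZM} Zdeborov\'a L and M\'ezard M 2006 The number of matchings in random graphs {\it J. Stat. Mech.} P05003
\bibitem{BLS} Bordenave C, Lelarge M and Salez J 2013 Matchings on infinite graphs {\it Probab. Theory Relat. Fields} {\bf 157} 183
\bibitem{S13} Salez J 2013 Weighted enumeration of spanning subgraphs in locally tree-like graphs {\it Random Struct. Algorithms} {\bf 43} 377
\bibitem{ASS} Aizenman M, Sims R and Starr S L 2003 Extended variational principle for the Sherrington--Kirkpatrick spin-glass model {\it Phys. Rev. B} {\bf 68} 214403
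\bibitem{FS} Frieze A and Sorkin G B 2007 The probabilistic relationship between the assignment and asymmetric traveling salesman problems {\it SIAM J. Comput.} {\bf 36} 1435
\end{thebibliography}

\end{document}
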